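\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xc}{\mathrm{xc}}
\newcommand{\nrank}{\mathrm{rk}^+}
\newcommand{\PM}{P_{\mathrm{PM}}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{The Perfect Matching Polytope Has\\ Extension Complexity at Least $1.087^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The perfect matching polytope of the complete graph on $n$ vertices has a linear extended formulation of size $\mathrm{poly}(n)\cdot 2^{n/2}$. Rothvoss proved that size $2^{\delta n}$ is necessary, for a small unspecified constant $\delta>0$. We give a short entropy proof of the explicit lower bound $n^{-4}(\sqrt2/1.3)^n$. This places the exponent between $0.121$ and $0.5$. We do not determine it exactly, and we show that doing so may need a different kind of argument: no proof that looks only at cuts crossed by a bounded number of matching edges can go beyond $2^{0.458n}$.
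\end{abstract}

\section{Introduction}\label{sec:intro}

Edmonds~\cite{Edmonds} described the perfect matching polytope $\PM(n)$ of the complete graph $K_n$ by non-negativity, the degree equations, and one inequality $x(\delta(U))\ge 1$ for each odd vertex set $U$. Yannakakis~\cite{Yannakakis} asked whether additional variables can bring this description down to polynomial size. More than twenty years later, Rothvoss~\cite{Rothvoss} showed that they cannot: $\xc(\PM(n))=2^{\Omega(n)}$. They do save something, since Faenza, Fiorini, Grappe, and Tiwary~\cite{FFGT}, following~\cite{KPT}, gave a formulation of size $\mathrm{poly}(n)\cdot2^{n/2}$. This is still the smallest one known.

How large is the true exponent? Rothvoss's proof splits the graph into about $n/1500$ groups of blocks and gains an unspecified constant from each group. To our knowledge, none of the later proofs states a numerical constant either. The situation is different for the correlation polytope. There, Kaibel and Weltge~\cite{KW} replaced the original argument of~\cite{FMPTW} by a short one giving $1.5^n$, and they asked for a similarly simple proof for matchings.

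In this paper we give a short proof whose exponent is within a factor $4.2$ of the upper bound.

\begin{theorem}\label{thm:main}
For all even $n\ge 8$,
\[
\xc(\PM(n))\ \ge\ n^{-4}\left(\frac{\sqrt2}{1.3}\right)^{n}.
\]
In particular, $\xc(\PM(n))\ge 1.087^n$ and $\xc(\PM(n))\ge 2^{0.121n}$ for all sufficiently large even $n$.
\end{theorem}

\begin{remark}
The same bound holds for the polytope of all matchings of $K_n$, which has $\PM(n)$ as a face. Theorem~\ref{thm:main} falls short of determining the exponent. Whether $2^{n/2}$ is optimal remains open.
\end{remark}

The proof uses very little of the slack matrix. For a perfect matching $M$ and an odd set $U$, let $t(M,U):=|M\cap\delta(U)|$, which is an odd number. Call a non-negative matrix $S$, indexed by such pairs, \emph{$k$-faithful} if
\[
S(M,U)=t(M,U)-1\qquad\text{whenever } t(M,U)\le k.
\]
Theorem~\ref{thm:main} is a consequence of the following bound on the non-negative rank.

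\begin{theorem}\label{thm:faithful}
Let $n\ge 8$ be even and let $S$ be a $5$-faithful matrix with entries at most $n$. Then $\nrank(S)\ge n^{-4}(\sqrt2/1.3)^n$.
\end{theorem}

Rothvoss's proof also applies to every $501$-faithful matrix with entries at most $n$. One might hope to reach $2^{n/2}$ by letting $k$ grow. Our second result rules this out.

\begin{theorem}\label{thm:barrier}
For every $k$ and all sufficiently large even $n$, there is a $k$-faithful matrix $S$ with entries at most $n$ and $\nrank(S)\le 2^{0.458n}$.
\end{theorem}

\paragraph{Further related work.}
Braverman and Moitra~\cite{BM} brought information complexity to the study of extended formulations. Braun and Pokutta~\cite{BP} gave an information-theoretic proof of Rothvoss's theorem, based on a simplified form of his partitions, and extended it to approximations. Sinha~\cite{Sinha} obtained tight bounds for the whole range of approximation factors. A recent preprint~\cite{OpenAI} proves a $2^{\Omega(n)}$ bound for semidefinite formulations. All of these results hold up to a constant factor in the exponent. On the side of upper bounds, Szusterman~\cite{Szusterman} recently adapted the protocol of~\cite{FFGT} to the polytope of all matchings.

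\subsection{Proof Overview}

We start from Rothvoss's observation that a large rectangle avoiding the pairs with $t=1$ must cover too many pairs with larger $t$. We compare only $t=3$ with $t=5$, and we use no partition into blocks. As in~\cite{BM,BP}, a factorization with $r$ terms defines a random index $J$, which we view as the transcript of a protocol between a player holding $M$ and a player holding $U$. The proof has three ingredients.

The first is to measure the internal information of $J$, that is, what each player learns about the other's input. A chain rule in the style of Braverman and Rao~\cite{BR} splits this quantity over single edges of $M$, with only a logarithmic loss overall. A factorization need not come from a protocol, so we must also show that the internal information is at most about $\log r$. This is a weighted form of the bound for thin rectangle covers in~\cite{RZ}, which builds on~\cite{KRV}. Both steps are in Section~\ref{sec:reduction}.

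The second is an entropy bound for one edge. If $J$ reveals little about an edge, then moving two vertices across the cut often leaves the probability of $U$ nearly unchanged. We quantify this by a Hellinger affinity, as in~\cite{BJKS}. The same move, applied to a matching that does not pair the two vertices, creates two new crossing edges. A large affinity therefore forces a large weight on the pairs with $t=5$.

The third is to control how often each pair with $t=5$ is created. Any two ways of undoing such a move must share a vertex, since otherwise we would reach $t=1$. This is Rothvoss's intersection argument in its smallest case, and it bounds the multiplicity by $4$. We then show that multiplicity $4$ occurs for at most about half of the moves. The last two ingredients make up Section~\ref{sec:step}. Theorem~\ref{thm:barrier} is proved in Section~\ref{sec:barrier}.

\section{Preliminaries}\label{sec:prel}

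Logarithms are in base $2$. We write $\bH$ for entropy, $\bI$ for mutual information, $\sd$ for symmetric difference, and $x_+:=\max\{x,0\}$. Besides the chain rule and the fact that conditioning does not increase entropy, we use the cross-entropy bound: $\bH(X)\le\bE[-\log q(X)]$ for every probability distribution $q$.

The extension complexity $\xc(P)$ of a polytope $P$ is the least number of facets of a polyhedron that projects linearly onto $P$. A \emph{factorization} of a non-negative matrix $S$ with $r$ terms is an identity $S(M,U)=\sum_{j=1}^r a_j(M)b_j(U)$ with all $a_j,b_j\ge0$. The least such $r$ is the non-negative rank $\nrank(S)$.

\begin{theorem}[\cite{Yannakakis}]\label{thm:yann}
Let $P$ be a polytope of dimension at least one, described by a system of linear inequalities. Then $\xc(P)$ equals the non-negative rank of the matrix of slacks of these inequalities at the vertices of $P$.
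\end{theorem}

In Edmonds's description, the slack of $x(\delta(U))\ge1$ at $M$ is $t(M,U)-1$. These slacks form a $5$-faithful submatrix with entries at most $n$. Hence Theorem~\ref{thm:faithful} implies Theorem~\ref{thm:main}.

Throughout, $n=2N$ and $K:=N-3$. For odd $t$, let $Q_t$ be the set of pairs $(M,U)$ with $t(M,U)=t$. Each perfect matching lies in $\binom Nt2^N$ such pairs, so
\begin{equation}\label{eq:ratio}
\frac{|Q_5|}{|Q_3|}=\frac{K(K-1)}{20}.
\end{equation}

\section{Proof of Theorem~\ref{thm:faithful}}\label{sec:reduction}

\subsection{Generating the Distribution}

Let $F=(a_j,b_j)_{j\le r}$ be a factorization of a $5$-faithful matrix on $2K+6$ vertices, where $K\ge1$. We associate with $F$ the following experiment.
\begin{enumerate}
\item Choose a uniformly random set $D$ of three vertex-disjoint arcs. Let $D^+$ be their tails, $D^-$ their heads, and $W$ the set of the other $2K$ vertices.
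\item Choose a uniformly random ordered partition $E=(e_1,\dots,e_K)$ of $W$ into pairs, and independent uniform bits $s_1,\dots,s_K$.
\item Let $M$ consist of $e_1,\dots,e_K$ and the three edges underlying $D$. Let $U:=D^+\cup\bigcup_{i:s_i=1}e_i$.
\item Choose $J=j$ with probability $a_j(M)b_j(U)/2$.
\end{enumerate}
The pair $(M,U)$ is uniform in $Q_3$. Its entry is $2$, so the last step is well defined. We study the two quantities
\begin{align*}
I(F)&:=\bI(J;E\mid D,U)+\bI(J;U\mid D,E),\\
h(F)&:=\bH(e_K\mid J,D,U)+\bH(s_K\mid J,D,e_K,U\setminus e_K).
\end{align*}
If $J$ carried no information, $h(F)$ would be about $\log(2K^2)$. Our main technical lemma says that it is always smaller by a constant.

\begin{lemma}\label{lem:step}
For every $K\ge1$ and every factorization $F$ of a $5$-faithful matrix on $2K+6$ vertices,
\[
h(F)\le\log\big(1.69\,K(K+2)\big).
\]
\end{lemma}

\begin{lemma}\label{lem:info}
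If $F$ has $r$ terms and the matrix has entries at most $n$, then $I(F)\le\log(rN)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:faithful} assuming Lemmas~\ref{lem:step} and~\ref{lem:info}]
Let $F$ be a factorization of $S$ with $r$ terms. Write $e_{>m}:=(e_{m+1},\dots,e_K)$ and $U_m:=U\setminus\bigcup_{i>m}e_i$. We expand the edges in decreasing order and the bits in increasing order, and then drop part of the conditioning:
\begin{align*}
\bH(E\mid J,D,U)&=\sum_{m=1}^K\bH(e_m\mid J,D,U,e_{>m})
\le\sum_{m=1}^K\bH(e_m\mid J,D,U_m,e_{>m}),\\
\bH(U\mid J,D,E)&=\sum_{m=1}^K\bH(s_m\mid J,D,E,s_1,\dots,s_{m-1})
\le\sum_{m=1}^K\bH(s_m\mid J,D,e_m,U_m\setminus e_m,e_{>m}).
\end{align*}
Fix $m$ and a value of $e_{>m}$. On the remaining $2m+6$ vertices, define $F'$ by
\[
a'_j(M'):=a_j(M'\cup\{e_{m+1},\dots,e_K\}),\qquad
b'_j(U'):=\bE_{s_{m+1},\dots,s_K}\Big[b_j\Big(U'\cup\bigcup_{i>m:\,s_i=1}e_i\Big)\Big].
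\]
The added edges never cross the cut, so $F'$ factors a $5$-faithful matrix. Given $e_{>m}$, the variables $D,e_1,\dots,e_m,s_1,\dots,s_m,J$ are distributed as in the experiment for $F'$. The two terms with index $m$ on the right-hand sides therefore add up to the average of $h(F')$ over $e_{>m}$. By Lemma~\ref{lem:step},
\begin{equation}\label{eq:upper}
\bH(E\mid J,D,U)+\bH(U\mid J,D,E)\le\sum_{m=1}^K\log\big(1.69\,m(m+2)\big).
\end{equation}
We now compute the same sum without $J$. Since $\bH(U\mid D,E)=K$ and $\bH(U\mid D)\le2K$,
\begin{equation}\label{eq:lower}
\bH(E\mid D,U)+\bH(U\mid D,E)=\bH(E\mid D)+2K-\bH(U\mid D)\ge\bH(E\mid D)=\sum_{m=1}^K\log\binom{2m}{2}.
\end{equation}
The left-hand sides of \eqref{eq:lower} and \eqref{eq:upper} differ by $I(F)$. So Lemma~\ref{lem:info} gives
\[
rN\ \ge\ \Big(\frac{2}{1.69}\Big)^{K}\prod_{m=1}^K\frac{m-1/2}{m+2}
\ \ge\ \Big(\frac{2}{1.69}\Big)^{K}\cdot\frac16\prod_{m=2}^K\frac{m-1}{m+2}
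\ =\ \frac{(2/1.69)^{K}}{K(K+1)(K+2)}.
\]
As $K=N-3$ and $(2/1.69)^3<2$, we get $r\ge(2/1.69)^N/(2N^4)\ge n^{-4}(\sqrt2/1.3)^n$.
\end{proof}

\subsection{Bounding the Internal Information}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
It suffices to prove the bound conditioned on each value of $D$. Fix one, and regard $a_j$ as a function of $E$. Define
\[
\bar a_j(U):=\bE[a_j\mid U],\qquad \bar b_j(E):=\bE[b_j\mid E],\qquad
\alpha_j:=\bE[a_j],\qquad\beta_j:=\bE[b_j].
\]
Then $\Pr[J=j\mid U]=\bar a_jb_j/2$ and $\Pr[J=j\mid E]=a_j\bar b_j/2$. Hence the quantity to be bounded is
\[
I=\bE\Big[\log\frac{a_Jb_J}{\bar a_J\bar b_J}\Big].
\]
In what follows, a fraction with numerator zero is read as zero. We apply Jensen's inequality, then the bound $a_jb_j\le2$ on $Q_3$, and then Cauchy--Schwarz:
\[
2^{I/2}\le\sum_j\bE\Bigg[\frac{a_jb_j}{2}\sqrt{\frac{a_jb_j}{\bar a_j\bar b_j}}\Bigg]
\le\frac1{\sqrt2}\sum_j\bE\Bigg[\frac{a_jb_j}{\sqrt{\bar a_j\bar b_j}}\Bigg]
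\le\frac1{\sqrt2}\sum_j\sqrt{\bE\Big[\frac{a_jb_j}{\bar b_j}\Big]\,\bE\Big[\frac{a_jb_j}{\bar a_j}\Big]}.
\]
Conditioning on $E$ shows that $\bE[a_jb_j/\bar b_j]\le\alpha_j$. Conditioning on $U$ shows that $\bE[a_jb_j/\bar a_j]\le\beta_j$. Moreover, $\sum_j\alpha_j\beta_j$ is the expected entry of the matrix when $M$ and $U$ are drawn independently from their marginals, so it is at most $n$. A second use of Cauchy--Schwarz gives
\[
2^{I/2}\le\frac1{\sqrt2}\sum_j\sqrt{\alpha_j\beta_j}\le\sqrt{rn/2}=\sqrt{rN}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:step}}\label{sec:step}

Fix $K$ and $F$. In Section~\ref{sub:affinity} we bound $h(F)$ in terms of an affinity $\Lambda$. In Section~\ref{sub:mult} we attach two multiplicities to each term of $\Lambda$ and bound $\Lambda$ by a combination of two sums. These sums are estimated in Sections~\ref{sub:five} and~\ref{sub:large}.

\subsection{From Entropy to Affinity}\label{sub:affinity}

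A \emph{base} is a pair $(D,U)$ in which $D$ is a set of three disjoint arcs and $U$ is an odd set with $D^+\subseteq U$ and $D^-\cap U=\emptyset$. Let $f_j(D,U)$ be the sum of $a_j(M)$ over all $M$ such that $M\cap\delta(U)$ consists exactly of the edges of $D$. The probability that the experiment produces index $j$ and base $(D,U)$ is
\[
p_j(D,U):=\frac{b_j(U)\,f_j(D,U)}{2|Q_3|}.
\]
Let $\cP(D,U)$ be the set of pairs of vertices of $W$ that lie on the same side of the cut $U$. If $e\in\cP(D,U)$, then $(D,U\sd e)$ is a base and $e\in\cP(D,U\sd e)$.

In the experiment, the $K$ pairs $e_i$ always belong to $\cP(D,U)$. Each of the other $2K^2-2K$ pairs in $W$ belongs to it with probability $1/2$. Thus
\begin{equation}\label{eq:pairs}
\bE|\cP(D,U)|=K^2.
\end{equation}
A \emph{move} is a tuple $\mu=(j,D,U,e)$ with $(D,U)$ a base and $e\in\cP(D,U)$. Its \emph{reverse} is $(j,D,U\sd e,e)$. Define
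\[
y(\mu):=\sqrt{p_j(D,U)\,p_j(D,U\sd e)},\qquad\Lambda:=\sum_\mu y(\mu).
\]

\begin{claim}\label{clm:affinity}
$h(F)\le\log(K^2+\Lambda)$.
\end{claim}

\begin{proof}
Given $J$, $D$, $e_K$ and $U\setminus e_K$, the bit $s_K$ selects one of two possible values of $U$. Apply the cross-entropy bound, giving these two values probabilities proportional to $\sqrt{p_J(D,\cdot)}$. This yields
\[
\bH(s_K\mid J,D,e_K,U\setminus e_K)\le\bE[\log(1+\theta)],
\qquad\theta:=\sqrt{\frac{p_J(D,U\sd e_K)}{p_J(D,U)}}.
\]
Let $\pi(\cdot)$ be the conditional distribution of $e_K$ given $(J,D,U)$. It is supported on $\cP(D,U)$. By Jensen's inequality,
\[
h(F)\le\bE\Big[\log\frac{1+\theta}{\pi(e_K)}\Big]
\le\log\bE\Big[\frac{1+\theta}{\pi(e_K)}\Big]
\le\log\big(\bE|\cP(D,U)|+\Lambda\big).
\]
The claim follows from \eqref{eq:pairs}.
\end{proof}

\subsection{Multiplicities of Moves}\label{sub:mult}

For each index $j$, define
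\begin{align*}
\cB_j&:=\{U:\ |U|\text{ is odd and }b_j(U)>0\},\\
\cA_j&:=\{V:\ M\cap\delta(V)=\emptyset\text{ for some $M$ with }a_j(M)>0\}.
\end{align*}
The entries with $t=1$ are zero, and we use this only through the following fact:
\begin{equation}\label{eq:far}
|U\sd V|\ne1\qquad\text{for all }U\in\cB_j,\ V\in\cA_j.
\end{equation}
Indeed, if $|U\sd V|=1$ and $M$ witnesses $V\in\cA_j$, then $t(M,U)=1$ and $a_j(M)b_j(U)>0$.

Suppose that $U$ and $V$ are sets with $|U\sd V|=5$. A pair $P\subseteq U\sd V$ is \emph{removable} for $(U,V)$ if $U\sd P\in\cB_j$ and $V\sd P\in\cA_j$. Any two removable pairs intersect. Otherwise, for disjoint removable pairs $P$ and $P'$, the sets $U\sd P$ and $V\sd P'$ would contradict \eqref{eq:far}.

Now fix $j$, a base $(D,U)$, and a sign $\sigma\in\{+,-\}$. Put $V:=U\sd D^\sigma$. For $x\in W$, let
\[
B(x):=\{g\in D^\sigma:U\sd\{x,g\}\in\cB_j\},\qquad
A(x):=\{g\in D^\sigma:V\sd\{x,g\}\in\cA_j\}.
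\]
The \emph{$\sigma$-multiplicity} of the move $\mu=(j,D,U,\{u,v\})$ is
\[
\nu^\sigma(\mu):=1+|B(u)\cap A(v)|+|B(v)\cap A(u)|.
\]
Replacing $U$ by $U\sd\{u,v\}$ exchanges $B(u)$ with $B(v)$ and $A(u)$ with $A(v)$. So a move and its reverse have the same multiplicities.

\begin{claim}\label{clm:count}
If $\mu=(j,D,U,e)$ has $y(\mu)>0$, then $e$ is removable for both $(U\sd e,V)$ and $(U,V\sd e)$. Each of these has exactly $\nu^\sigma(\mu)$ removable pairs.
\end{claim}

\begin{proof}
Since $y(\mu)>0$, both $U$ and $U\sd e$ lie in $\cB_j$, and both $f_j(D,U)$ and $f_j(D,U\sd e)$ are positive. A matching that crosses $U$ exactly in $D$ does not cross $U\sd D^\sigma$. Hence $V\in\cA_j$, and likewise $V\sd e\in\cA_j$. This proves that $e$ is removable in both cases.

In both cases the symmetric difference is $D^\sigma\cup e$, and every other removable pair must meet $e=\{u,v\}$. For $g\in D^\sigma$, the pair $\{u,g\}$ is removable for $(U,V\sd e)$ exactly when $g\in B(u)\cap A(v)$. It is removable for $(U\sd e,V)$ exactly when $g\in B(v)\cap A(u)$. The same holds with $u$ and $v$ exchanged.
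\end{proof}

\begin{claim}\label{clm:density}
For fixed $j$, $(D,U)$ and $\sigma$, we have $\nu^\sigma(j,D,U,e)\le4$ for all $e\in\cP(D,U)$, and
\[
\sum_{e\in\cP(D,U)}\big(\nu^\sigma(j,D,U,e)-2\big)_+\le|\cP(D,U)|+K.
\]
\end{claim}

\begin{proof}
If $g\in B(x)$ and $g'\in A(x)$ with $g\ne g'$, then $U\sd\{x,g\}$ and $V\sd\{x,g'\}$ differ only in the third vertex of $D^\sigma$. This contradicts \eqref{eq:far}. So we can assign to each $x\in W$ one of three types:
\begin{itemize}
\item type 1, if $A(x)=\emptyset$;
\item type 2, if $A(x)\neq\emptyset$ and $B(x)=\emptyset$;
\item type 3 otherwise, in which case $A(x)=B(x)$ is a single vertex.
\end{itemize}
A pair with types $1$ and $2$ has multiplicity at most $4$. A pair with both types $3$ has multiplicity at most $3$. Every other pair has multiplicity at most $2$.

Suppose that one side of the cut contains $k$ vertices of $W$, of which $k_i$ have type $i$. The pairs on this side contribute at most
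\[
2k_1k_2+\binom{k_3}{2}\le\frac{(k_1+k_2)^2+k_3^2}{2}\le\frac{k^2}{2}=\binom k2+\frac k2.
\]
Adding the two sides gives the claim.
\end{proof}

We will prove the following two estimates:
\begin{align}
\Lambda_1&:=\sum_\mu\frac{y(\mu)}{\sqrt{\nu^+(\mu)\,\nu^-(\mu)}}\ \le\ \frac{K(K-1)}{5}+K,\label{eq:L1}\\
\Lambda_2&:=\sum_\mu y(\mu)\Big[\big(\nu^+(\mu)-2\big)_++\big(\nu^-(\mu)-2\big)_+\Big]\ \le\ 2(K^2+K).\label{eq:L2}
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:step} assuming \eqref{eq:L1} and \eqref{eq:L2}]
For all $a,b\in\{1,2,3,4\}$,
\[
1\le\frac{2.4}{\sqrt{ab}}+0.105\big[(a-2)_++(b-2)_+\big].
\]
To see this, put $s=a+b$. The right-hand side is at least $4.8/s+0.105(s-4)_+$. This is at least $1.2$ for $s\le4$. For $s=5,6,7,8$ it equals $1.065$, $1.01$, $1.0007\ldots$ and $1.02$. Therefore
\[
\Lambda\le2.4\,\Lambda_1+0.105\,\Lambda_2\le0.48(K^2+4K)+0.21(K^2+K)=0.69K^2+2.13K.
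\]
By Claim~\ref{clm:affinity}, $2^{h(F)}\le1.69K^2+2.13K\le1.69\,K(K+2)$.
\end{proof}

\subsection{Contribution of Pairs with Five Crossing Edges}\label{sub:five}

Here we prove \eqref{eq:L1}. Of a move and its reverse, exactly one has the form $\mu=(j,D,L,e)$ with $e\cap L=\emptyset$. For the rest of this subsection, $\mu$ ranges over the moves of this form with $y(\mu)>0$. Put
\[
w^+(\mu):=b_j(L\cup e)\,f_j(D,L),\qquad w^-(\mu):=b_j(L)\,f_j(D,L\cup e).
\]
Then $y=\sqrt{w^+w^-}/(2|Q_3|)$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\Lambda_1=\sum_\mu\frac{2y(\mu)}{\sqrt{\nu^+(\mu)\nu^-(\mu)}}
\le\frac1{2|Q_3|}\sum_\mu\Big(\frac{w^+(\mu)}{\nu^+(\mu)}+\frac{w^-(\mu)}{\nu^-(\mu)}\Big).
\end{equation}
Expand each $f_j$ as a sum over matchings $M$. The last sum in \eqref{eq:amgm} then consists of terms $a_j(M)b_j(U')/\nu^\pm(\mu)$, where $U'=L\cup e$ in $w^+$ and $U'=L$ in $w^-$. We bound three kinds of terms.

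\emph{Terms with $e\in M$.} Here $(M,U')\in Q_3$, and $e$ is one of its $K$ non-crossing edges. The tuple $(j,M,U',e)$ determines the term. Since $\nu^\pm\ge1$ and the entries on $Q_3$ equal $2$, these terms add up to at most $2K|Q_3|$.

\emph{Terms of $w^+$ with $e\notin M$.} Here $(M,U')\in Q_5$. The crossing edges are those of $D$ and the two edges of $M$ that meet $e$. The set of their endpoints inside $U'$ is $T=D^+\cup e$.

Fix $(j,M,U')$. This determines $T$, and a term is then determined by the pair $e\subseteq T$. Note that $(U',U'\sd T)=(L\sd e,\,L\sd D^+)$. By Claim~\ref{clm:count}, the pair $e$ is removable for $(U',U'\sd T)$, and $\nu^+(\mu)$ is the number of removable pairs. So the terms belonging to $(j,M,U')$ add up to at most $a_j(M)b_j(U')$. The entries on $Q_5$ equal $4$, so the total is at most $4|Q_5|$.

\emph{Terms of $w^-$ with $e\notin M$.} Again $(M,U')\in Q_5$. Now let $T=D^-\cup e$, the set of endpoints of the crossing edges outside $U'$. Then $(U',U'\sd T)=(L,\,L\sd D^-\sd e)$. The same argument, using Claim~\ref{clm:count} with $\sigma=-$, bounds the total by $4|Q_5|$.

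Substituting into \eqref{eq:amgm} and using \eqref{eq:ratio}, we obtain
\[
\Lambda_1\le\frac{2K|Q_3|+8|Q_5|}{2|Q_3|}=K+\frac{K(K-1)}{5}.
\]

\subsection{Contribution of Large Multiplicities}\label{sub:large}

It remains to prove \eqref{eq:L2}. We have $y(j,D,U,e)\le\frac12\big(p_j(D,U)+p_j(D,U\sd e)\big)$, and reversing a move preserves $\nu^\sigma$. So for each sign $\sigma$,
\[
\sum_\mu y(\mu)\big(\nu^\sigma(\mu)-2\big)_+
\le\sum_{j,D,U}p_j(D,U)\sum_{e\in\cP(D,U)}\big(\nu^\sigma(j,D,U,e)-2\big)_+
\le K^2+K,
\]
by Claim~\ref{clm:density} and \eqref{eq:pairs}. Adding the two signs gives \eqref{eq:L2}. This completes the proofs of Lemma~\ref{lem:step} and of Theorems~\ref{thm:faithful} and~\ref{thm:main}.

\section{Limits of Bounded Crossing Numbers}\label{sec:barrier}

In this section we prove Theorem~\ref{thm:barrier}. The slack can be estimated without bias by a player who inspects just over half of the edges of $M$. When few edges cross, that player can learn $U$ on these edges from a short hash, as in Slepian--Wolf coding~\cite{SW}.

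\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Fix $k$. All $o(1)$ terms below are uniform over matchings. Let $\beta:=0.708$ and $\alpha:=\beta^2>1/2$, and define
\[
\psi(i):=\frac i\alpha-1+\Big(1-\frac1\alpha\Big)^i.
\]
Then $\psi(0)=\psi(1)=0$. Since $1<1/\alpha<2$, we also have $\psi(i)>0$ for $i\ge2$. The binomial theorem gives
\begin{equation}\label{eq:unbiased}
\sum_{i=0}^t\binom ti\alpha^i(1-\alpha)^{t-i}\psi(i)=t-1\qquad\text{for all }t\ge1.
\end{equation}

\emph{Choosing the inspected vertices.} Draw sets $Z_1,\dots,Z_{n^2}$ independently, each containing every vertex independently with probability $\beta$. Call $Z_i$ \emph{light} for $M$ if it meets at most $0.915N$ edges of $M$. This has probability $1-o(1)$, because $1-(1-\beta)^2<0.915$.

For $R\subseteq T\subseteq M$ with $|T|\le k$, let $\pi_M(R,T)$ be the fraction of indices $i$ such that $Z_i$ is light for $M$ and $R$ is exactly the set of edges of $T$ contained in $Z_i$. Apply Hoeffding's inequality with deviation $n^{-1/4}$, and take a union bound over the $n^{O(n)}$ choices of $(M,T,R)$. This shows that we can fix the sets so that always
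\[
\pi_M(R,T)=\alpha^{|R|}(1-\alpha)^{|T|-|R|}+o(1).
\]
Put $\omega_M(R):=0$ for $|R|\le1$. For $2\le|T|\le k$, define $\omega_M(T)$ by induction on $|T|$ through
\begin{equation}\label{eq:omega}
\sum_{R\subseteq T}\pi_M(R,T)\,\omega_M(R)=|T|-1.
\end{equation}
The coefficient of $\omega_M(T)$ is $\alpha^{|T|}+o(1)$. Comparing with \eqref{eq:unbiased}, we get $\omega_M(T)=\psi(|T|)+o(1)$ by induction. So for large $n$, all weights are non-negative and bounded in terms of $k$. Equation \eqref{eq:omega} also holds for $|T|=1$.

\emph{Choosing the hash functions.} Identify vertex sets with vectors in $\mathbb F_2^n$. If $Z_i$ is light for $M$, let $\cC_{M,i}:=\{U\cap Z_i:t(M,U)\le k\}$. Every such $U$ differs in at most $k$ vertices from a union of edges of $M$. The intersections of these unions with $Z_i$ form a subspace of dimension at most $0.915N$. Hence the differences of elements of $\cC_{M,i}$ take at most $2^{0.915N}(n+1)^{2k}$ values.

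Let $\ell:=\lceil0.915N+2k\log(n+1)\rceil+1$. A random linear map $\mathbb F_2^n\to\mathbb F_2^\ell$ is injective on $\cC_{M,i}$ with probability at least $1/2$. By a union bound, there is a list $\phi_1,\dots,\phi_{n^2}$ of linear maps that contains an injective one for every such pair $(M,i)$.

\emph{The factorization.} There is one term for each $i,q\in[n^2]$ and $z\in\mathbb F_2^\ell$. Let $b_{i,q,z}(U)$ be $1$ if $\phi_q(U\cap Z_i)=z$, and $0$ otherwise. Let $a_{i,q,z}(M)$ be $0$ unless all of the following hold:
\begin{itemize}
\item $Z_i$ is light for $M$;
\item $\phi_q$ is the first map in the list that is injective on $\cC_{M,i}$;
\item $z=\phi_q(C)$ for some, necessarily unique, $C\in\cC_{M,i}$.
\end{itemize}
In that case let $a_{i,q,z}(M):=\omega_M(R)/n^2$, where $R$ is the set of edges of $M$ that lie inside $Z_i$ and cross $C$.

Let $S$ be the resulting matrix. For given $(M,U)$, at most one term is non-zero for each $i$, so the entries of $S$ are bounded in terms of $k$. If $t(M,U)\le k$, then $C=U\cap Z_i$ for every light $Z_i$. Thus $S(M,U)$ is the left-hand side of \eqref{eq:omega} for $T=M\cap\delta(U)$, and $S$ is $k$-faithful. Finally, the number of terms is $n^42^\ell\le2^{0.458n}$ for large $n$.
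\end{proof}

\end{document}
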